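# Exact and integrable scalar field cosmologies in curved spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We find every analytic potential for which a scalar field in a closed or open Robertson Walker universe has a conserved quantity polynomial in the velocities. The degree of the polynomial and the form of its coefficients are unrestricted. The potential must be constant or belong to one explicit family of exponential sums, and a conserved quantity of degree at most two then exists. The known curved models of this kind are therefore the only ones. None has the superstring exponent $\gamma=\sqrt2$.

Particular solutions are far more plentiful. For every $N\ge3$ we give exact closed and open cosmologies whose potential has exactly $N$ exponential terms. The closed models bounce from de Sitter contraction into powerlaw inflation.

## 1 Introduction

An exact scalar field cosmology may be a single trajectory, found by fitting the potential to the solution. It may also be a general solution, valid for all initial data, and these usually rest on an extra conservation law. Both kinds are much harder to obtain when space is curved.

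Easther [1] studied potentials of the form

$$V(\phi)=\sum_{j=1}^N\Lambda_j e^{-\lambda_j\phi},\tag{1}$$

especially the string motivated series with $\lambda_j=j\gamma$, where $\gamma=\sqrt2$ is preferred. In flat spacetime his method gives particular solutions with arbitrarily many terms. In curved spacetime, extending work of Özer and Taha [2], he found four solutions, all with $N=2$ and $\gamma=1$. None allows arbitrary initial data. Other particular solutions are given in [3] and reviewed in [4].

General solutions have since been studied mainly in flat spacetime. Fré, Sagnotti and Sorin [5] found nine integrable families. Sokolov and Sorin [6] classified the flat models with linear or quadratic integrals and derived the condition for cubic ones. Chiba and Houri [7] classified a class of flat hidden symmetries, and list both curvature and higher rank as open problems.

With curvature, solvable examples are known [8–10], and Fermi, Gengo and Pizzocchero [11] examined when the families of [5] remain solvable. Maciejewski *et al.* [12] proved meromorphic non-integrability for generic quadratic potentials, leaving an infinite sequence of masses undecided. We know of no classification for curved spacetime, nor of one covering all degrees for any curvature.

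Fix $k=1$ or $k=-1$, and let $V$ be real analytic on an interval. We call the model *integrable* if there is a polynomial in $\dot a$ and $\dot\phi$, with smooth coefficients on some open region of the $(a,\phi)$ plane, which is conserved on the Friedmann constraint surface and is not locally constant there. This is the curved version of the definition in [6]. Our main result, proved in Section 5, is the following.

**Theorem.** *Put $\theta=\sqrt{2/3}\,\phi$. A model with $k=\pm1$ is integrable if and only if $V$ is constant or*

$$V=A\left(b_+^2e^{2\theta}+6b_+b_-+b_-^2e^{-2\theta}\right)+B\left(b_+e^{\theta}+b_-e^{-\theta}\right)\tag{2}$$

*for real constants $A,B,b_\pm$. In these cases there is an integral of degree at most two.*

The potentials (2) are not new. The case $A=0$ is in [8], the case $b_+b_->0$ is in [9,10], and all belong to the families treated in [5,11]. What is new is that there are no others.

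The theorem does not restrict particular solutions. In Sections 3 and 4 we go beyond the two-term curved models of [1] to any number of terms. These are toy models, and we do not fit them to observations.

## 2 The Equations

With $8\pi G=1$ and $H=\dot a/a$, the field equations are

$$H^2=\frac13\left(\frac{\dot\phi^2}{2}+V\right)-\frac{k}{a^2},\qquad \dot H=-\frac{\dot\phi^2}{2}+\frac{k}{a^2},\qquad \ddot\phi+3H\dot\phi+V_\phi=0.\tag{3}$$

For particular solutions we use $\phi$ as the independent variable, as in [1,13]. Write $k/a^2=\kappa(\phi)$ and $\dot\phi^2=\kappa^2Z(\phi)$. Then $H=-\kappa_\phi\dot\phi/2\kappa$, and the second of equations (3) becomes

$$2Z\kappa_{\phi\phi}+Z_\phi\kappa_\phi-2Z\kappa=-4.\tag{4}$$

Any solution with $Z>0$ and $\kappa\neq0$ is a cosmology with $k=\operatorname{sign}\kappa$ and

$$V=3H^2+3\kappa-\tfrac12\dot\phi^2,\qquad t=\int d\phi/\dot\phi.\tag{5}$$

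The scalar field equation follows from the other two, since $\dot\phi\ne0$.

For conservation laws we use a null version of the variables of [8],

$$r=a^2,\qquad X=re^{\theta},\qquad Y=re^{-\theta},\qquad d\tau=\tfrac{2}{\sqrt3}\,a\,dt.$$

Put $u=dX/d\tau$, $v=dY/d\tau$ and $W=rV$, and let a dash denote $d/d\theta$. Equations (3) become

$$\frac{du}{d\tau}=W_Y=\tfrac12e^{\theta}(V-V'),\qquad \frac{dv}{d\tau}=W_X=\tfrac12e^{-\theta}(V+V'),\tag{6}$$

$$E\equiv uv-W=-3k.\tag{7}$$

Thus the curvature is the energy of a particle in a potential that is homogeneous of degree one. The derivative along (6) is $D=D_0+D_1$, where

$$D_0=u\partial_X+v\partial_Y,\qquad D_1=W_Y\partial_u+W_X\partial_v.$$

In terms of polar velocities, defined by $u=e^{\theta}(R+\Theta)$ and $v=e^{-\theta}(R-\Theta)$,

$$D=R\,\partial_r+\frac{\Theta}{r}\,\partial_\theta+\left(\frac V2-\frac{\Theta^2}{r}\right)\partial_R-\left(\frac{V'}2+\frac{R\Theta}{r}\right)\partial_\Theta.\tag{8}$$

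Finally, we define

$$L=Xv-Yu=-2r\Theta,\qquad M=V''-V,$$

and note that $DL=rV'$.

## 3 Positively Curved Spacetime

Choose an integer $N\ge3$ and real numbers $\nu,\Lambda>0$. Set

$$m=N-3,\qquad p=\nu+N-2,\qquad \gamma^2=\frac{2}{\nu p},\qquad \beta=2+\frac{\nu}{p+1},\qquad x_*=\frac{p+1}{p},$$

and let $x=e^{-\gamma\phi}$. Let $T$ be the Taylor polynomial of $(1-x)^{-\beta}$ of degree $m$,

$$T(x)=\sum_{l=0}^mT_lx^l,\qquad T_l=\frac{(\beta)_l}{l!},$$

where $(\beta)_l$ is the rising factorial. It is positive for $x>0$, and comparing coefficients gives

$$(1-x)T_x-\beta T=-T_*x^m,\qquad T_*=(\beta+m)T_m.\tag{9}$$

Now take

$$\kappa=\Lambda T_*\,x^p\left(1-\frac{x}{x_*}\right),\qquad Z=\frac{2\nu}{\Lambda T_*^2}\,x^{\nu-2p}\,T.\tag{10}$$

Using $x\kappa_x=\Lambda T_*p\,x^p(1-x)$, the left side of (4) is

$$\frac{4}{T_*}x^{\nu-p}\left\{[\nu-(2+\nu)x]T+x(1-x)T_x-\nu\left(1-\frac{x}{x_*}\right)T\right\}=\frac{4}{T_*}x^{-m}\left[(1-x)T_x-\beta T\right].$$

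By (9) this equals $-4$. We therefore have the exact solution

$$\dot\phi=\sqrt{2\nu\Lambda x^\nu T}\left(1-\frac{x}{x_*}\right),\qquad H=\sqrt{p\Lambda x^\nu T}\,(1-x),\tag{11}$$

$$V=\Lambda x^\nu\left\{\left[3p(1-x)^2-\nu\left(1-\frac{x}{x_*}\right)^2\right]T+3T_*x^{m+1}\left(1-\frac{x}{x_*}\right)\right\}.\tag{12}$$

This potential has exactly $N$ terms. For $l\le m$ the coefficient of $x^{\nu+l}$ is unchanged if $T$ is replaced by $(1-x)^{-\beta}$, and so equals

$$\Lambda\,\frac{(\beta-2)_l}{l!}\left[3p-\nu-2l-\frac{l(l-1)}{p+\nu+1}\right].$$

This is positive because $l<p-\nu$. The coefficient of $x^{p+1}$ is $2\nu\Lambda T_m/x_*^2$, which is also positive. The scalar field equation gives $V_\phi=0$ at $x_*$, so the remaining coefficient, that of $x^p$, is negative.

When $\nu=1$ the potential is the series $\sum_{j=1}^N\Lambda_je^{-j\gamma\phi}$, with $\gamma=\sqrt{2/(N-1)}$ and no term missing. For example, $N=3$ gives $\gamma=1$ and

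$$V=\Lambda\left(5x-\tfrac{11}{3}x^2+\tfrac89x^3\right),\qquad H^2=2\Lambda x(1-x)^2,\qquad \frac{k}{a^2}=\tfrac73\Lambda x^2\left(1-\tfrac23x\right).$$

For $0<x<x_*$ we have $\kappa>0$, so the universe is closed. As $t$ runs from $-\infty$ to $\infty$, $x$ decreases from $x_*$ to zero. The universe starts in de Sitter contraction, bounces once at $x=1$, and ends in powerlaw inflation with $a\propto t^{p/\nu}$. It has no singularity.

## 4 Negatively Curved Spacetime

The same potential supports an open universe, since $\kappa<0$ when $x>x_*$. Reversing both signs in (11) selects the expanding solution, in which $x$ decreases from infinity to $x_*$.

At large $x$, both $a$ and the elapsed time are proportional to $x^{-(p+1)/2}$. The universe therefore begins at a singularity, with $a\propto t$ and

$$\Omega=1+\frac{\kappa}{H^2}\longrightarrow\frac{\nu p}{(p+1)^2}.$$

At late times $H$ tends to a positive constant and $\Omega\to1$. Since $x-x_*\propto a^{-2}$, the linearised scalar field equation gives $V_{\phi\phi}=2H^2$ at $x_*$. The field settles in a local minimum of the potential, and the expansion becomes exponential.

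## 5 Integrable Models in Curved Spacetime

We now prove the theorem, treating both signs of $k$ together.

### 5.1 The known potentials

If $V$ is constant then $L$ is conserved. Otherwise put $S=b_+e^\theta+b_-e^{-\theta}$, so that (2) reads $V=A(S^2+4b_+b_-)+BS$. The quadratic function

$$F=L(b_+u-b_-v)-\tfrac12r^2V'S'$$

satisfies

$$DF=-\tfrac12r\Theta\,(V''S'-3V'S+2VS').$$

This vanishes because $S''=S$ and $S'^2=S^2-4b_+b_-$, which proves sufficiency. The same identities give $M=3AS'^2$.

For the converse, suppose the model is integrable. If $M\equiv0$ then $V$ has the form (2) with $A=0$. We therefore assume $M\not\equiv0$. In particular, neither $e^{\theta}V$ nor $e^{-\theta}V$ is constant.

### 5.2 Removing the constraint

The given integral is conserved only at $E=-3k$, and its coefficients are unknown functions. We first construct from it a polynomial integral valid for all $E$.

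We use the classical fact that Killing's equations are of finite type. If $G=\sum_jG_ju^{n-j}v^j$, the coefficients of $D_0G$ are $\partial_XG_j+\partial_YG_{j-1}$, with $G_{-1}=G_{n+1}=0$. It follows that:

($*$) *Every derivative of $G_j$ of order $n+1$ is a constant linear combination of $n$th derivatives of the coefficients of $D_0G$.*

Indeed, such a derivative contains at least $j+1$ factors $\partial_X$ or at least $n-j+1$ factors $\partial_Y$. In the first case we lower $j$ repeatedly, and in the second we raise it.

The even and odd parts of the given integral are separately conserved, so we may take $F$ to have definite parity in the velocities. Put $U=W-3k$ and $s=\log r$. Shrink the region to a small rectangle in $(s,\theta)$ on which $U$ and $V$ do not vanish and over which $F$ is not constant.

Using $uv=U$, write $F=\sum_jK_jP^{n-j}Q^j$, where $P=u/X$ and $Q=v/Y$. On the constraint surface,

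$$\frac{dP}{d\tau}=-P^2+PQ\,\frac{YU_Y}{U},\qquad \frac{dQ}{d\tau}=-Q^2+PQ\,\frac{XU_X}{U}.$$

Thus $dF/d\tau$ is a form in $P,Q$ which vanishes on a hyperbola, and hence identically.

Apply ($*$) in the coordinates $\log X,\log Y$. The vector $J$ of derivatives of the $K_j$ up to order $n$ obeys a closed linear system with analytic coefficients, so the $K_j$ are analytic. At fixed $\theta$ this system has the form

$$\frac{dJ}{ds}=\mathcal A(e^s)\,J,\tag{13}$$

where $\mathcal A(r)$ is rational, is finite at $0$ and $\infty$, and has no pole except at $r=3k/V(\theta)$.

Call a function of $s$ *tame at $\theta$* if it is a linear combination of components of a solution of some system with these properties. Sums and products of tame functions are tame. So are *quasi-polynomials*, meaning finite linear combinations of terms $s^le^{\sigma s}$.

We claim that *if $h(s-\theta)$ is tame at every $\theta$ in an interval, then $h(y)$ is a quasi-polynomial.*

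For a given $\theta$, the function $h$ continues analytically along any path avoiding the discrete set $e^y=3ke^{-\theta}/V(\theta)$. Since $e^\theta V$ is not constant, we can choose two nearby values of $\theta$ for which these sets are disjoint. A singular point on the circle of convergence of $h$ would lie outside one of the two sets. It could be reached from inside the circle by a path avoiding that set, which is a contradiction. So $h$ is entire.

The translates $h(y+2\pi il)$ are combinations of components of solutions of one system (13), so they span a finite-dimensional space. Hence $h$ is a finite sum $\sum y^le^{\sigma y}h_{\sigma l}(e^y)$, with the $\sigma$ distinct modulo integers and each $h_{\sigma l}$ holomorphic on $\mathbb C\setminus\{0\}$. The points $r=0,\infty$ are regular singular points of (13), so the $h_{\sigma l}$ have at worst poles there. They are Laurent polynomials, which proves the claim.

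Next substitute $v=U/u$ and write $F=\sum_{j=-n}^nf_ju^j$. Each $f_j$ is tame, and conservation gives

$$\partial_Xf_{j-2}=-U\partial_Yf_j-jU_Yf_j,\qquad f_{n+2}=0.\tag{14}$$

Suppose $f_j$ is a quasi-polynomial in $s$ with constant exponents and coefficients analytic in $\theta$. Integrating (14) along lines of constant $Y$, from a fixed value of $\theta$, gives a particular solution of the same kind. Its difference from $f_{j-2}$ is a tame function of $s-\theta$, and so is a quasi-polynomial.

By induction, all the $f_j$ are quasi-polynomials. The same argument applies with $(X,u)$ and $(Y,v)$ exchanged. On the constraint surface, therefore,

$$F=f_0+\sum_{j>0}\left(f_ju^j+\tilde f_jv^j\right),$$

with every coefficient quasi-polynomial in $s$.

Put $\mathcal E=-E/3k$. Because $W$ is homogeneous, the function

$$F\left(X/\mathcal E,\;Y/\mathcal E,\;u/\sqrt{\mathcal E},\;v/\sqrt{\mathcal E}\right)$$

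is conserved by (6) for all $\mathcal E$ near 1. It is a finite sum $\sum\mathcal E^\sigma(\log\mathcal E)^l\,\Phi_{\sigma l}$, where the $\Phi_{\sigma l}$ are polynomials in $u,v$ and the $\sigma$ are distinct modulo integers.

The functions $\mathcal E^\sigma(\log\mathcal E)^l$ are linearly independent over such polynomials, as one sees by varying $u$ alone. Hence every $D\Phi_{\sigma l}$ vanishes. Since $F$ is not constant, some $\Phi_{\sigma l}$ is not a polynomial in $E$.

From now on an *integral* is a polynomial in $u,v$ annihilated by $D$, with complex-valued coefficients analytic near some real point. It is *trivial* if it is a polynomial in $E$. We have shown that a nontrivial integral exists.

### 5.3 The leading term

If an integral has degree $n$, its part $F_0$ of that degree satisfies $D_0F_0=0$. It is a Killing tensor of the flat plane, and so [14]

$$F_0=\sum_dL^dg_d(u,v),$$

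where $g_d$ is a form of degree $n-d$ with constant coefficients.

The operator $\mathcal S=X\partial_X+Y\partial_Y+\frac12(u\partial_u+v\partial_v)$ satisfies $[\mathcal S,D]=-D/2$, so it maps integrals to integrals. We call its eigenvalue the *weight*. The term $L^dg_d$ has weight $d+n/2$, and $E$ has weight one.

Choose a nontrivial integral $F$ whose degree $n$ is as small as possible over all base points. We may take it to have parity $(-1)^n$. Its leading part is not a multiple of $(uv)^{n/2}$, since otherwise subtracting a multiple of $E^{n/2}$ would lower the degree.

By applying a polynomial in $\mathcal S$, we arrange that $F_0=L^dg$ is a single term, still not such a multiple. Put $w=d+n/2$. Then $(\mathcal S-w)F$ has degree below $n$, so it is a polynomial in $E$ of degree below $w$. The operator $\mathcal S-w$ is invertible on these polynomials. After subtracting one of them, $F$ has weight $w$, and it extends by homogeneity to all $r>0$.

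We now show that *any integral of definite weight with leading part $L^dg$ satisfies*

$$d\,\hat g\,M'=2M\,\hat g',\qquad \hat g(\theta)=g(e^\theta,e^{-\theta}).\tag{15}$$

This is a first order obstruction of the Poincaré–Melnikov kind. The part $F_1$ of degree $n-2$ obeys

$$-D_0F_1=D_1F_0=d\,L^{d-1}g\,rV'+L^d(g_uW_Y+g_vW_X).\tag{16}$$

Evaluate this on the straight line $X=e^{\vartheta}(\tau+b)$, $Y=e^{-\vartheta}(\tau-b)$, with $u=e^\vartheta$ and $v=e^{-\vartheta}$. On this line $L=2b$, and

$$r=\tau-\frac{b^2}{2\tau}+O(\tau^{-3}),\qquad \theta=\vartheta+\frac b\tau+O(\tau^{-3}).$$

Since $F_1$ is homogeneous of integer degree $d+1$ in $X,Y$, it has a Laurent expansion at $\tau=\infty$. Its derivative $D_0F_1$ therefore has no $1/\tau$ term.

The coefficient of $1/\tau$ in $rV'$ is $b^2M'(\vartheta)/2$. Since $W_X'=e^{-\theta}M/2$ and $W_Y'=-e^\theta M/2$, the coefficient in $g_uW_Y+g_vW_X$ is $-bM\hat g'/2$. The coefficient on the right of (16) is thus $L^{d+1}(d\,\hat gM'-2M\hat g')/8$, and (15) follows.

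For our minimal $F$, the value $d=0$ would make $\hat g$ constant and $g$ a multiple of $(uv)^{n/2}$. Hence $d\ge1$.

### 5.4 The potential is a sum of exponentials

The key step is to show that $d=1$, however large $n$ may be.

First, *$F$ has no repeated factor*. The use of factors and parity here follows an idea in [15]. Let $\mathcal K$ be the field of meromorphic functions near the base point, and factorise $F=c\prod G_i^{m_i}$ into irreducibles in $\mathcal K[u,v]$.

The leading part of each $G_i$ divides $L^dg$. We normalise it to be a product of copies of $L$ and constant linear forms, and $c$ is then a constant. From $DF=0$ we find that $G_i$ divides $DG_i$. Since $D_0$ annihilates the leading part of $G_i$, we have $DG_i=\lambda_iG_i$ with $\lambda_i\in\mathcal K$.

The product $\tilde F=\prod G_i$ therefore satisfies $D\tilde F=\lambda\tilde F$ with $\lambda\in\mathcal K$. It has definite parity, because $F$ does, while $D$ reverses parity. So $\lambda=0$, and $\tilde F$ is an integral near any real point away from its poles. It is nontrivial, since $L$ divides its leading part. Minimality of $n$ now forces every $m_i$ to equal one.

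Second, *$F$ has a root of multiplicity at least $d$*. Put $\ell=\Theta/R$ and $\epsilon=r/R^2$. By weight and parity, $F=r^dR^n\Psi(\theta,\ell,\epsilon)$, where $\Psi$ is a polynomial in $\ell$ and $\epsilon$. From (8),

$$\mathcal D\Psi+\left[d+n\left(\tfrac12\epsilon V-\ell^2\right)\right]\Psi=0,\tag{17}$$

where

$$\mathcal D=\ell\,\partial_\theta+\epsilon\left(1+2\ell^2-\epsilon V\right)\partial_\epsilon-\left(\ell+\tfrac12\epsilon V'+\tfrac12\epsilon\ell V-\ell^3\right)\partial_\ell.$$

There is a formal series $\chi=\sum_{i\ge1}\chi_i(\theta)\epsilon^i$ such that $\mathcal D(\ell-\chi)$ vanishes at $\ell=\chi$. At order $\epsilon^i$ this condition expresses $(i+1)\chi_i$ in terms of earlier coefficients. Physically, $\ell=\chi$ describes the solutions in which $\phi$ stays finite as $a\to0$. We do not need the series to converge.

With $\delta=\ell-\chi$ we have

$$\mathcal D\delta=\delta(-1+\cdots),\qquad \mathcal D\epsilon=\epsilon(1+\cdots),\qquad \mathcal D\theta=\delta+\chi,$$

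where the omitted terms vanish at $\delta=\epsilon=0$. Expand $\Psi$ in $\delta$ and $\epsilon$. Among the terms with the lowest power $\delta^j$, let $\psi(\theta)\delta^j\epsilon^i$ have the lowest power of $\epsilon$. The coefficient of $\delta^j\epsilon^i$ in (17) is $(d+i-j)\psi$. Hence $j=d+i\ge d$.

If $d\ge2$, the polynomial $\Psi$ has a multiple root in $\ell$, so its discriminant vanishes. Then $F$ has a multiple root as a polynomial in $\Theta$ over $\mathcal K(R)$. By Gauss's lemma it has a repeated factor in $\mathcal K[u,v]$, which we have excluded.

Therefore $d=1$, and (15) integrates to

$$V''-V=C\,\hat g^{\,2},\qquad C\neq0.\tag{18}$$

The exponents in $\hat g$ are integers congruent to $n-1$ modulo 2, so those in $\hat g^2$ are even. Solving (18), we find that $V$ is a finite sum $\sum c_\mu e^{\mu\theta}$ in which each $\mu$ is even or equal to $\pm1$. By analyticity this holds on the whole interval.

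### 5.5 The allowed exponents

We next show that $|\mu|\le2$. We pass to the dominant exponential, a device used in [16,17]. The second of these papers classifies monomial potentials, but the case needed here has a short direct proof.

Apply ($*$) to the parts of $F$ in decreasing order of degree. Since $W$ is a sum of monomials in $X,Y$, repeated integration shows that each coefficient of $F$ is a finite sum of real powers of $X,Y$ times powers of their logarithms. By homogeneity, $F$ is a linear combination of terms

$$\theta^le^{\sigma\theta}\,r^{1+i}R^j\Theta^{n-2i-j}.$$

Differentiating only the explicit factor $\theta^l$ commutes with (8). This operation annihilates $F_0$, so it turns $F$ into an integral of lower degree, which must be trivial. That integral has weight $1+n/2$, so it is zero. Hence only $l=0$ occurs.

Let $\mu$ be the largest exponent in $V$, and suppose $\mu\ge3$. Make the replacements $\theta\to\theta+\Delta$ and $r\to e^{-\mu\Delta}r$, and let $\Delta\to\infty$. The dominant terms of $F$ form an integral for the single exponential $W=c_\mu re^{\mu\theta}$. With $\hat u=R+\Theta$ and $\hat v=R-\Theta$, this integral has the form

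$$r^{d}e^{\sigma\theta}f(\hat u,\hat v,W),\qquad d\ge1.$$

Here $f$ is a homogeneous polynomial of some degree $n'$, with $W$ counted twice. We absorb any factors of $W$ into the prefactor, which may raise $d$. We also divide out any factors of $E=\hat u\hat v-W$.

The leading part is then $L^dg$ with $\hat g\propto e^{\sigma\theta}$. Thus $n'\ge d$, and (15) gives $\sigma=\mu d/2>0$.

On the invariant surface $E=0$, the nonzero form $\bar f=f(\hat u,\hat v,\hat u\hat v)$ satisfies, by (8),

$$\hat u\left[(2-\mu)\hat v-\hat u\right]\bar f_{\hat u}+\hat v\left[(2+\mu)\hat u-\hat v\right]\bar f_{\hat v}+\left[(d+\sigma)\hat u+(d-\sigma)\hat v\right]\bar f=0.$$

If $\hat u^j$ is the lowest power of $\hat u$ in $\bar f$, the coefficient of $\hat u^j\hat v^{\,n'-j+1}$ gives

$$(3-\mu)\,j=n'-d+\sigma.$$

The left side is at most zero and the right side is positive, which is a contradiction. The reflection $\theta\to-\theta$ similarly excludes exponents $\mu\le-3$.

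So $V$ contains only the exponents $0,\pm1,\pm2$. By (18), the exponents of $\hat g$ lie in $[-1,1]$. Two cases remain:

- **(i)** $n$ is even, $\hat g=S'$ for some $b_\pm$, and $V=A(S^2+4b_+b_-)+c_1e^\theta+c_{-1}e^{-\theta}$ with $A\ne0$.
- **(ii)** $n$ is odd, $\hat g$ is constant, and $V=c_0+c_1e^\theta+c_{-1}e^{-\theta}$ with $c_0\neq0$.

### 5.6 The last two coefficients

It remains to determine $c_{\pm1}$. The identity $DF=0$ now holds for all complex $\theta$. Suppose $V'(\theta_0)=0$ and $M(\theta_0)\ne0$. On the invariant plane $\theta=\theta_0$, $\Theta=0$, put $\zeta=\partial_\Theta F$ and $\omega=\partial_\theta F$. Differentiating $DF=0$ with respect to $\Theta$ and $\theta$ gives

$$r\frac{d\zeta}{d\tau}=R\zeta-\omega,\qquad \frac{d\omega}{d\tau}=\tfrac12V''\zeta.$$

Eliminating $\omega$,

$$r\frac{d^2\zeta}{d\tau^2}=-\tfrac12M(\theta_0)\,\zeta.\tag{19}$$

Now $\zeta=-2\hat g(\theta_0)\,rR^{n-1}+O(r^2)$ is a polynomial in $r,R$ with parity $(-1)^{n-1}$ in $R$. It is nonzero by (18).

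If $V(\theta_0)=0$, then $r$ is linear in $\tau$ and (19) has no nonzero polynomial solution. So $V(\theta_0)\ne0$, and the trajectories are

$$R=\tfrac12V(\theta_0)\tau,\qquad r=\tfrac14V(\theta_0)\tau^2+\text{const}.$$

On a generic trajectory $\zeta$ is a polynomial in $\tau$ of degree $j\ge2$, with $j\equiv n-1 \pmod 2$. The leading terms of (19) give

$$V''(\theta_0)=\left[1-\tfrac12j(j-1)\right]V(\theta_0).\tag{20}$$

This is the known Morales–Ramis condition at a de Sitter solution [12,18], with extra restrictions on $j$.

In case (i), $j$ is odd. In case (ii) with $c_1c_{-1}\neq0$, we have $V''\ne0$ at every critical point. In both situations $j\ge3$, so $\theta_0$ is a simple zero of $V'$ and $V/V''<0$ there.

We now use a residue argument of the kind introduced in [19]. Suppose the extreme exponents of $V$ satisfy $\mu_-<0<\mu_+$, and that $M$ is nonzero at every critical point. With $z=e^\theta$, the rational differential $(V/V')\,dz/z$ has residue $V/V''$ at each critical point, $1/\mu_-$ at zero and $-1/\mu_+$ at infinity. These are all negative, but their sum must vanish. Hence *if $V$ has exponents of both signs, $M$ vanishes at some critical point.*

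**Case (i).** If $b_-=0$, then $M=3Ab_+^2e^{2\theta}$ has no zeros, so $c_{-1}=0$. The case $b_+=0$ is symmetric. If $b_+b_-\neq0$, then $V'$ and $S'$ have a common zero. At that point $c_1e^\theta=c_{-1}e^{-\theta}$ and $b_+e^\theta=b_-e^{-\theta}$.

In every instance $(c_1,c_{-1})=B(b_+,b_-)$, which is (2). After scaling a nonzero $b_\pm$ to one, the reality of $V$ makes all the constants real.

**Case (ii).** Here $M=-c_0$ has no zeros, so $c_1c_{-1}=0$. By reflection, we need only exclude $V=c_0+c_1e^\theta$ with $c_0c_1\ne0$.

Let $D_c$ and $E_c$ denote $D$ and $E$ for the constant potential $c_0$. By (15), an integral of $D_c$ with definite weight has leading part proportional to some $L^d(uv)^j$. Subtracting a multiple of $L^dE_c^j$ and repeating shows that it is a polynomial in $L$ and $E_c$. In polar variables it does not depend on $\theta$.

Expand $F$ in the functions $e^{\sigma\theta}$, at fixed $r,R,\Theta$. The term with the smallest $\sigma$ is an integral of $D_c$. It therefore has $\sigma=0$ and equals a polynomial $\Phi(L,E_c)$. By parity $\Phi$ is odd in $L$. The leading part of $F$ shows that $\Phi_L(0,E_c)$ is a nonzero multiple of $E_c^{(n-1)/2}$.

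The difference $F-\Phi(L,E)$ contains only positive $\sigma$, and its derivative along $D$ is $-c_1re^\theta\Phi_L$. Its coefficient $\Gamma$ of $e^\theta$ therefore obeys

$$D_c\Gamma-\frac{L}{2r^2}\,\Gamma=-c_1r\,\Phi_L(L,E_c).$$

Write $\Gamma=\Gamma_0+L\Gamma_1+O(L^2)$, where $\Gamma_0$ and $\Gamma_1$ are rational in $r,R$. Along the trajectory $R=c_0\tau/2$, $r=c_0\tau^2/4-E_c/c_0$, with $E_c\ne0$, the first two orders in $L$ give

$$\frac{d\Gamma_0}{d\tau}=-c_1\Phi_L(0,E_c)\,r,\qquad \frac{d\Gamma_1}{d\tau}=\frac{\Gamma_0}{2r^2}.$$

The first equation makes $\Gamma_0$ a cubic in $\tau$. The right side of the second then behaves at infinity as a nonzero multiple of $1/\tau$. This is impossible for the derivative of a rational function. So $V$ is constant in case (ii), and the theorem is proved. ∎

## 6 Discussion

We have classified the curved Robertson Walker models with an integral polynomial in the velocities, allowing any degree and any analytic potential. Exponential potentials were not assumed, but are forced by equation (18). In flat spacetime there are integrable families with continuously variable exponents, and further ones appear at cubic order [5,6]. With curvature, nothing new appears beyond quadratic order.

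A potential of the form (1) can be integrable in curved spacetime only if every $\lambda_j$ is $0$, $\pm\sqrt{2/3}$ or $\pm\sqrt{8/3}$. If all the $\lambda_j$ are positive, it is integrable exactly when

$$V=\Lambda_1e^{-\sqrt{2/3}\,\phi}+\Lambda_2e^{-2\sqrt{2/3}\,\phi}.$$

This excludes every nonzero truncation of the superstring series with $\gamma=\sqrt2$, as well as the curved models of [1,2]. The theorem also excludes the Starobinsky potential $(1-e^{-\theta})^2$ and every nonconstant polynomial potential. For integrals polynomial in the velocities, this settles the curved minimally coupled cases left undecided in [12] on the Friedmann constraint. We make no claim about integrals with more general dependence on the velocities.

The potentials (12) have at least three positive exponents, so they too are non-integrable in this sense. Nevertheless each has an exact closed and an exact open solution. Curvature thus places no limit on the number of exponential terms in a model with exact particular solutions, while an integrable model can have at most five.
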